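\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, mathtools, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cdef}[1]{\textsf{#1}}

\title{Curves over finite fields with few Frobenius eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A curve over $\FF_q$ with at most $s$ distinct Frobenius angles in $[0,\pi]$
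  has genus at most $23s^2q^{2s}\log q$, by a theorem of Elkies, Howe and
  Ritzenthaler. We determine the best possible bound for all but finitely many
  pairs $(q,s)$. It is $q^s(q^s-1)/2$, it is attained only by forms of the
  Hermitian curve, and every other curve has genus at most
  $(\frac14+o(1))q^{2s}$. The constant $\frac14$ is also optimal. For curves
  whose Jacobian is isogenous to a product of elliptic curves, we lower the
  known genus bound from $q^{O(\sqrt q)}$ to $q^{O(q^{1/4})}$, and we show that
  the nonnegativity of place counts cannot give an exponent of smaller order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $C$ be a curve of genus $g\geq 1$ over a finite field $\FF_q$, and suppose
that the $2g$ Frobenius eigenvalues of its Jacobian are all equal. Then $q$ is
a square and the common value is $\pm\sqrt q$. If the sign is positive, the
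inequality $\#C(\FF_q)\geq 0$ gives $2g\leq \sqrt q+1/\sqrt q$. If it is
negative, the curve is called \emph{maximal}, and its genus can be much larger.
Ihara \cite{Ihara} proved that in this case
\begin{equation}
  \label{eq:ihara}
  g\leq \tfrac12(q-\sqrt q).
\end{equation}
Equality holds for $H_{\sqrt q}$, where for a prime power $\ell$ we write
$H_\ell$ for the \cdef{Hermitian curve} $y^\ell+y=x^{\ell+1}$.

The problem changes once several distinct eigenvalues are allowed. They now
move on the circle of radius $\sqrt q$, their multiplicities vary, and the
Jacobian need not be supersingular. Elkies, Howe and Ritzenthaler
\cite[Theorem 1.1]{EHR} showed that the genus is still bounded in terms of
their number: if the eigenvalues have at most $s$ distinct arguments in
$[0,\pi]$, then
\begin{equation}
  \label{eq:EHR}
  g\leq 23\,s^2q^{2s}\log q.
\end{equation}
They also observed that $H_{q^s}$, viewed over $\FF_q$, satisfies the
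hypothesis. This determined the largest possible genus up to a factor of order
$s^2\log q$, and left its value open. We show that, apart from finitely many
pairs $(q,s)$, their example is the extremal one.

\begin{defn}[Frobenius degree]
  \label{def:degree}
  The \cdef{Frobenius degree} $r_C$ of a curve $C$ over $\FF_q$ is the number
  of distinct Frobenius eigenvalues of its Jacobian. For $r\geq1$, we let
  $G_q(r)$ be the largest genus of a curve over $\FF_q$ with $r_C\leq r$.
\end{defn}

The number $q^{r_C}$ is always a square (see Section
\ref{subsec:background}), so the natural pairs $(q,r)$ to consider are those
for which $q^r$ is a square. For these, Ihara's bound \eqref{eq:ihara} persists
with $q^r$ in place of $q$.

\begin{theorem}[Largest genus]
  \label{mainthm:largest}
  There is an effectively computable absolute constant $Q_0$ such that,
  whenever $Q=q^r$ is a square and $Q\geq Q_0$,
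  \[ G_q(r)=\tfrac12\bigl(Q-\sqrt Q\bigr). \]
  The curves attaining this maximum are precisely the curves over $\FF_q$ that
  become isomorphic to $H_{\sqrt Q}$ over $\FF_Q$.
\end{theorem}

The hypothesis concerns only $q^r$. Thus the theorem applies to $q=2$ and large
$r$, to $r=2$ and large $q$, and to everything in between. It follows from a
stronger statement, which shows that the extremal curves are isolated.

\begin{theorem}[Genus gap]
  \label{mainthm:gap}
  For every $\varepsilon>0$ there is an effectively computable constant
  $Q_0(\varepsilon)$ with the following property. Let $C$ be a curve of genus
  $g$ over $\FF_q$ with $r_C\leq r$, and suppose that
  $Q=q^r\geq Q_0(\varepsilon)$. Then one of the following holds.
  \begin{enumerate}
  \item $Q$ is a square and $C$ is isomorphic to $H_{\sqrt Q}$ over $\FF_Q$.
  \item $g\leq(\frac14+\varepsilon)Q$.
  \end{enumerate}
\end{theorem}

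The constant $\frac14$ cannot be lowered. Indeed, if $q^r=\ell^2$, then each
curve in Table \ref{table:extremal} has Frobenius degree at most $r$ over
$\FF_q$ (Lemma \ref{lemma:examples}).

\begin{table}[h]
  \renewcommand{\arraystretch}{1.3}
  \caption{Curves over $\FF_q$ of Frobenius degree at most $r$, where
    $q^r=\ell^2$.}
  \label{table:extremal}
  \begin{tabular}{|c|c|c|}
    \hline
    $\ell$ & Equation & Genus \\ \hline
    Any & $y^\ell+y=x^{\ell+1}$ & $\ell(\ell-1)/2$ \\ \hline
    Odd & $y^\ell+y=x^{(\ell+1)/2}$ & $(\ell-1)^2/4$ \\ \hline
    Even & $y^{\ell/2}+y^{\ell/4}+\dots+y=x^{\ell+1}$ & $\ell(\ell-2)/4$ \\ \hline
  \end{tabular}
\end{table}

A Jacobian isogenous to a product of elliptic curves can have as many as
$4\sqrt q+1$ angles in $[0,\pi]$ a priori, and \eqref{eq:EHR} then gives
$g\leq 510\,q^{8\sqrt q+3}\log q$ \cite[Section 1]{EHR}. Here we gain more by
using the position of the angles rather than their number. In the next theorem,
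an abelian variety is called \cdef{admissible} if a curve with the same
Frobenius eigenvalues would have a nonnegative number of places of every degree
(Definition \ref{def:admissible}). Every Jacobian is admissible.

\begin{theorem}[Products of elliptic curves]
  \label{mainthm:split}
  Let $q$ be a prime power.
  \begin{enumerate}
  \item An admissible abelian variety over $\FF_q$ that is isogenous to a
    product of elliptic curves has dimension at most $q^{500q^{1/4}}$. In
    particular, this bounds the genus of a curve whose Jacobian is isogenous to
    such a product.
  \item If $q$ is large enough, there is an admissible product of ordinary
    elliptic curves over $\FF_q$ of dimension at least $q^{q^{1/4}/30}$.
  \end{enumerate}
\end{theorem}

Part (1) improves on the earlier bound once $q>2\cdot10^7$; we have not
optimized its constant. Part (2) makes no claim that these products are
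Jacobians, and we do not decide whether the true genus bound is polynomial in
$q$.

\subsection{Application to Jacobians with prescribed isogeny factors}
\label{subsec:application}

The Frobenius degree does not see the multiplicities of the simple factors of
the Jacobian. Taking $r=2s$ above therefore bounds the genus in terms of the
factors alone.

\begin{coro}
  \label{cor:factors}
  For all but finitely many pairs $(q,s)$ the following holds. Let $C$ be a
  curve of genus $g$ over $\FF_q$. Suppose either that $C$ has at most $s$
  distinct Frobenius angles in $[0,\pi]$, or that its Jacobian is an isogeny
  factor of a power of an $s$-dimensional abelian variety over $\FF_q$. Then
  \[ g\leq \tfrac12\,q^s(q^s-1), \]
  with equality if and only if $C$ is isomorphic to $H_{q^s}$ over
  $\FF_{q^{2s}}$.
\end{coro}

For instance, if $q$ is large and the Jacobian is isogenous to $E^g$ for any
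elliptic curve $E$ over $\FF_q$, then $g\leq q(q-1)/2$. The next example shows
that some small pairs do have to be excluded. We have not determined the full
list of exceptions.

\begin{example}
  \label{example:klein}
  Let $C$ be the twist of the Klein quartic over $\FF_2$ given by
  \[ x^4+y^4+z^4+x^2y^2+x^2z^2+y^2z^2+x^2yz+xy^2z+xyz^2=0. \]
  Its Jacobian is isogenous to a product of three ordinary elliptic curves
  \cite[Section 3]{EHR}, each of which has trace $\pm1$. Since $C(\FF_2)$ is
  empty, the three traces add up to $3$. Hence the characteristic polynomial of
  Frobenius is $(T^2-T+2)^3$. Here $(q,s)=(2,1)$ and $g=3$, while
  $q^s(q^s-1)/2=1$.
\end{example}

\subsection{Relation to other work}

\subsubsection{Genus bounds}
That a fixed finite set of angles allows only bounded genus follows from the
work of Tsfasman--Vl\u{a}du\c{t} \cite{TV} and Serre \cite{Serre} on limit
distributions of Frobenius angles. Duursma and Enjalbert \cite{DE} obtained
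explicit bounds from the explicit formulas, including the sharp bound $26$ for
Jacobians isogenous to products of elliptic curves over $\FF_2$. The closest
work to ours is \cite{EHR}. The proof of \eqref{eq:EHR} given there, which is
credited to Rudnick and Konyagin, applies a power sum inequality of Smyth to
the eigenvalue of largest multiplicity. We use all the multiplicities at once,
and then the integrality of the minimal polynomial. For a particular set of
angles, \cite[Section 3]{EHR} proposes the linear program whose constraints say
that all place counts are nonnegative. Theorem \ref{mainthm:split} shows that,
for the angles of elliptic curves, the integer optimum of this program is
$q^{\Theta(q^{1/4})}$.

\subsubsection{Maximal curves}
For $r=1$, Theorems \ref{mainthm:largest} and \ref{mainthm:gap} are contained
in results of Ihara \cite{Ihara}, R\"uck--Stichtenoth \cite{RS} and
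Fuhrmann--Torres \cite{FT96}. We use those results. What is new is that a curve
of large genus with $r$ arbitrary eigenvalues must become maximal over the
extension of degree $r$. The technique of applying Castelnuovo's bound to a
linear system built from Frobenius, which we need in Proposition
\ref{prop:trinomial}, comes from this literature; see \cite{FT96, FT98}.

\subsubsection{Power sums}
The inequalities in Lemma \ref{lemma:toeplitz} are classical. The first is the
Fej\'er kernel inequality behind the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV},
and the second is a standard second moment bound of the kind used in the theory
of power sums \cite{Turan}. Hallouin and Perret \cite{HP} study the same
Toeplitz matrices to bound numbers of points. Cassels \cite{Cassels} proved
that among the first $2n+1$ power sums of $n$ complex numbers, one has
nonnegative real part. Lemma \ref{lemma:dominant} may be read as a stability
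statement for a weighted inequality of this type.

\subsection{Outline}
Section \ref{sec:moments} introduces the moments of the normalized eigenvalues
and the constraints they satisfy. Section \ref{sec:prelim} recalls the top of
the genus spectrum of maximal curves and bounds the genus for one further
minimal polynomial. In Section \ref{sec:large} we show that no other minimal
polynomial is compatible with large genus, which gives Theorems
\ref{mainthm:largest} and \ref{mainthm:gap}. Section \ref{sec:split} treats
products of elliptic curves and depends only on Section \ref{sec:moments}.

\subsection{Notation}
Curves are smooth, projective and geometrically irreducible, and an affine
equation stands for its smooth projective model. Isogenies are defined over the
base field $\FF_q$, whose characteristic is $p$. The letter $g$ denotes the
genus of a curve or the dimension of an abelian variety. Our upper bounds are
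trivial for $g=0$, so in their proofs we assume $g\geq1$. We write
$\alpha_1,\dots,\alpha_{2g}$ for the Frobenius eigenvalues, listed with
multiplicity. The \cdef{normalized eigenvalues} are
$\alpha_j/\sqrt q=e^{i\theta_j}$, and the $\theta_j\in\RR/2\pi\ZZ$ are the
\cdef{Frobenius angles}. For $x\in\RR/2\pi\ZZ$, we write $|x|\in[0,\pi]$ for
its distance to $0$.

\section{Frobenius moments}
\label{sec:moments}

Here we translate the nonnegativity of point counts, and the number of distinct
eigenvalues, into conditions on a probability measure on the circle.

\subsection{Background on curves over finite fields}
\label{subsec:background}

Let $A$ be an abelian variety over $\FF_q$ with Frobenius endomorphism $\pi_A$.
By Weil's theorem its eigenvalues have absolute value $\sqrt q$. The algebra
$\QQ[\pi_A]$ is semisimple \cite{Tate}, so the \cdef{minimal polynomial}
$h(T)\in\ZZ[T]$ of $\pi_A$ is the monic polynomial whose roots are the distinct
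eigenvalues, each taken once. If $r$ is its degree, then $|h(0)|=q^{r/2}$, and
so $q^r$ is a square. When $A$ is the Jacobian of $C$ we have $r=r_C$.

\begin{defn}
  \label{def:admissible}
  For $k\geq1$, define numbers $N_k$ and $B_k$ by
  \[ N_k=q^k+1-\sum_{j=1}^{2g}\alpha_j^k=\sum_{d\mid k}d\,B_d. \]
  We say that $A$ is \cdef{admissible} if $B_k\geq0$ for every $k\geq 1$.
\end{defn}

For the Jacobian of $C$, we have $N_k=\#C(\FF_{q^k})$, and $B_k$ is the number
of places of degree $k$. For the rest of this section $A$ is admissible, so
that $N_k\geq0$ for all $k$, and $r=\deg h$.

\subsection{Moment inequalities}

Let $\mu$ be the probability measure on $\RR/2\pi\ZZ$ that gives mass $1/2g$ to
each of $\theta_1,\dots,\theta_{2g}$. It is supported on $r$ points and is
invariant under $\theta\mapsto-\theta$. Its \cdef{moments}
\[ m_k=\int e^{ik\theta}\dd\mu(\theta)=\int\cos k\theta\dd\mu(\theta),
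  \qquad k\in\ZZ, \]
satisfy $m_0=1$ and $m_{-k}=m_k\in[-1,1]$. We separate them by sign, writing
\[ m_k=b_k-a_k,\qquad a_k=\max(-m_k,0),\qquad b_k=\max(m_k,0). \]
Since $N_k=q^k+1-2gq^{k/2}m_k\geq0$, we have the one-sided bound
\begin{equation}
  \label{eq:one-sided}
  m_k\leq\frac{q^{k/2}+q^{-k/2}}{2g},\qquad k\geq1.
\end{equation}
In particular $b_k\leq q^{k/2}/g$. Summing a geometric series gives
\begin{equation}
  \label{eq:sum-b}
  \sum_{k=1}^K b_k\leq\frac{4q^{K/2}}{g}.
\end{equation}

\begin{lemma}
  \label{lemma:toeplitz}
  Let $n\geq1$, and put $w_k=2(1-k/n)$ for $0<k<n$. Then:
  \begin{enumerate}[label=(\alph*)]
  \item $1+\sum_{0<k<n}w_km_k\geq0$;
  \item $1+\sum_{0<k<n}w_km_k^2\geq n/r$;
  \item for all integers $k$ and $d$, we have
    $|m_k+m_{k-d}|\leq\sqrt{2+2m_d}$ and $m_{2d}\geq2m_d^2-1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The matrix $X=(m_{j-k})_{0\leq j,k<n}$ is the Gram matrix of the functions
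  $e^{ij\theta}$ in the $r$-dimensional space $L^2(\mu)$. It is therefore
  positive semidefinite of rank at most $r$. The sum of its entries is
  nonnegative, which is (a). The Cauchy--Schwarz inequality for its nonzero
  eigenvalues gives $n^2=(\operatorname{Tr}X)^2\leq r\operatorname{Tr}(X^2)$,
  which is (b). For (c), apply the Cauchy--Schwarz inequality to
  \[ m_k+m_{k-d}=\int e^{ik\theta}(1+e^{-id\theta})\dd\mu
    \quad\text{and}\quad m_d=\int\cos d\theta\dd\mu, \]
  using $\int|1+e^{-id\theta}|^2\dd\mu=2+2m_d$ and
  $\int\cos^2d\theta\dd\mu=(1+m_{2d})/2$.
\end{proof}

\subsection{The normalized minimal polynomial}

Write
\[ \tilde h(z)=q^{-r/2}h(\sqrt q\,z)=\sum_{j=0}^rc_jz^j. \]
This is the monic real polynomial whose roots are the distinct normalized
eigenvalues.

\begin{lemma}
  \label{lemma:coefficients}
  The coefficients of $\tilde h$ have the following properties.
  \begin{enumerate}[label=(\alph*)]
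  \item $c_r=1$, $c_0=\pm1$, and $c_{r-j}=c_0c_j$ for $0\leq j\leq r$.
  \item $q^{j/2}c_{r-j}$ is an integer, namely the coefficient of $T^{r-j}$ in
    $h(T)$.
  \item For every $\nu\in\ZZ$,
    \begin{equation}
      \label{eq:recurrence}
      \sum_{j=0}^rc_j\,m_{j-\nu}=0.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  The number $c_0$ is real of absolute value $1$. The set of roots of
  $\tilde h$ is stable under inversion, so $z^r\tilde h(1/z)=c_0\tilde h(z)$.
  This proves (a), and (b) follows from the definition. The left side of
  \eqref{eq:recurrence} is the integral of
  $e^{-i\nu\theta}\tilde h(e^{i\theta})$, which vanishes on the support of
  $\mu$.
\end{proof}

\section{Preliminary Results}
\label{sec:prelim}

The analysis of Section \ref{sec:large} will leave two candidates for the
minimal polynomial. After a base extension, they become $T+\ell$ over
$\FF_{\ell^2}$ and $T^2+T+\ell$ over $\FF_\ell$. We bound the genus in both
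cases now. In this section $\ell$ is a power of $p$.

\subsection{Maximal curves}

A curve over $\FF_{\ell^2}$ is maximal when all of its eigenvalues equal
$-\ell$. The curve $H_\ell$ is maximal over $\FF_{\ell^2}$ and has genus
$\ell(\ell-1)/2$.

\begin{theorem}[{\cite{Ihara, RS, FT96}}]
  \label{thm:maximal}
  Let $C$ be a maximal curve of genus $g$ over $\FF_{\ell^2}$. Then either
  $g\leq(\ell-1)^2/4$, or $C$ is isomorphic to $H_\ell$ over $\FF_{\ell^2}$.
\end{theorem}

\begin{lemma}
  \label{lemma:examples}
  Suppose that $q^r=\ell^2$. Every curve over $\FF_q$ that is maximal over
  $\FF_{\ell^2}$ has Frobenius degree at most $r$. This applies to the curves
  in Table \ref{table:extremal}.
\end{lemma}

\begin{proof}
  The eigenvalues of such a curve are roots of $T^r+\ell$. The curves in the
  table are defined over $\FF_p$. The second and third are the images of
  $H_\ell$ under $(x,y)\mapsto(x^2,y)$ and $(x,y)\mapsto(x,y^2+y)$, so their
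  eigenvalues are among those of $H_\ell$. Their genera are given by the usual
  formula for Artin--Schreier covers.
\end{proof}

\subsection{Curves with minimal polynomial $T^2+T+\ell$}

We use Castelnuovo's bound, which holds in every characteristic (see
\cite{Rathmann} and \cite[Lemma 2.1]{KT}). Suppose that a curve of genus $g$
maps birationally onto a nondegenerate curve of degree $d$ in $\PP^n$, with
$n\geq2$. Let $e$ be the remainder of $d-1$ on division by $n-1$. Then
\begin{equation}
  \label{eq:castelnuovo}
  g\leq\frac{(d-1-e)(d-n+e)}{2(n-1)}\leq\frac{(2d-n-1)^2}{8(n-1)}.
\end{equation}

\begin{prop}
  \label{prop:trinomial}
  Let $C$ be a curve of genus $g\geq1$ over $\FF_\ell$. If the Frobenius
  endomorphism of its Jacobian is annihilated by $T^2+T+\ell$, then
  $g\leq\ell^2/4$.
\end{prop}

\begin{proof}
  The characteristic polynomial of Frobenius is $(T^2+T+\ell)^g$. Thus
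  $\#C(\FF_\ell)=\ell+1+g$, and we may choose $P_0\in C(\FF_\ell)$. Let $F$ be
  the Frobenius map on $C(\overline\FF_\ell)$. Applying the hypothesis to the
  class of $P-P_0$ gives a linear equivalence
  \[ D_P\coloneqq \ell P+F(P)+F^2(P)\sim(\ell+2)P_0
    \qquad\text{for all }P\in C(\overline\FF_\ell). \]
  If $P\neq P_0$, then $P_0$ is not in the support of $D_P$. Hence the complete
  linear system $|(\ell+2)P_0|$ has no base points. Choose an
  $\FF_\ell$-basis $x_0,\dots,x_n\in\FF_\ell(C)$ of the Riemann--Roch space of
  $(\ell+2)P_0$, and let $\phi\colon C\to\PP^n$ be the resulting morphism. Its
  image is nondegenerate, and each $D_P$ is the pullback of a hyperplane.

  We claim that $\phi$ is birational onto its image. Let $R$ be a point of
  degree at least $5$ over $\FF_\ell$. The supports of $D_R$ and
  $D_{F^{-2}(R)}$ meet only in $R$. A point with the same image as $R$ lies in
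  both supports, so $\phi^{-1}(\phi(R))=\{R\}$. Therefore $\phi$ has separable
  degree $1$. If it were inseparable, all multiplicities in the pullback of a
  hyperplane would be divisible by $p$. But $R$ has multiplicity $1$ in
  $D_{F^{-1}(R)}$. This proves the claim. In particular, $\phi(C)$ has degree
  $\ell+2$, and $n\geq2$ because $g\geq1$.

  Suppose that $n=2$. For every $P$, the points $\phi(P)$, $\phi(F(P))$ and
  $\phi(F^2(P))$ lie on the line that cuts out $D_P$. Since
  $x_j(F(P))=x_j(P)^\ell$ for $P\neq P_0$, the Moore determinant
  \[ \det\bigl(x_j^{\ell^k}\bigr)_{0\leq j,k\leq2} \]
  vanishes identically. Up to a nonzero constant, this determinant is the
  product of the linear forms $\lambda_0x_0+\lambda_1x_1+\lambda_2x_2$ over
  $(\lambda_0:\lambda_1:\lambda_2)\in\PP^2(\FF_\ell)$. So $x_0,x_1,x_2$ are
  linearly dependent over $\FF_\ell$, a contradiction.

  Thus $3\leq n\leq\ell+2$, and \eqref{eq:castelnuovo} with $d=\ell+2$ gives
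  $g\leq(2d-4)^2/16=\ell^2/4$.
\end{proof}

\section{Curves of Large Genus}
\label{sec:large}

We now prove Theorems \ref{mainthm:largest} and \ref{mainthm:gap}. Fix
$0<\varepsilon\leq\frac14$. In Sections \ref{subsec:dominant} and
\ref{subsec:minpoly}, $C$ is a curve over $\FF_q$ of Frobenius degree
\emph{exactly} $r$, we put $Q=q^r$, and we assume that
\begin{equation}
  \label{eq:large}
  g>(\tfrac14+\varepsilon)Q.
\end{equation}
With $\kappa=2/(1+4\varepsilon)<2$, the bounds \eqref{eq:one-sided} and
\eqref{eq:sum-b} become
\begin{equation}
  \label{eq:kappa}
  m_k\leq\kappa\,\frac{q^{k/2}+q^{-k/2}}{Q}\quad(k\geq1),
  \qquad\qquad
  \sum_{k=1}^Kb_k\leq\frac{16\,q^{K/2}}{Q}.
\end{equation}

We take $Q$ sufficiently large in terms of $\varepsilon$. The symbol $o(1)$
stands for a quantity whose absolute value is at most an effectively computable
function of $Q$ that tends to $0$ as $Q\to\infty$. In particular, it is uniform
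in $q$, $r$ and $C$. We write $o(M)$ for $M\cdot o(1)$.

\subsection{The dominant moment}
\label{subsec:dominant}

The first step shows that the low moments of $\mu$ are close to those of the
uniform measure on the $r$-th roots of $-1$.

\begin{lemma}
  \label{lemma:dominant}
  We have $m_r=-1+o(1)$ and
  \[ \eta\coloneqq\sum_{\substack{1\leq k\leq3r/2\\k\neq r}}|m_k|=o(1). \]
\end{lemma}

\begin{proof}
  Let $\lambda=(\log Q)^{-1/2}$, which we may assume is at most $1/10$, and put
  $n=2r-\lfloor\lambda r\rfloor$. Then $n\geq(2-\lambda)r$ and
  $n-1<(2-\lambda)r$; note that $n\geq2$. By \eqref{eq:kappa},
  \[ \beta\coloneqq\sum_{0<k<n}b_k\leq16\,Q^{-\lambda/2}=o(1). \]
  We have $m_k^2=a_k^2+b_k^2\leq a_k^2+b_k$ and $w_k\leq2$. So parts (a) and (b)
  of Lemma \ref{lemma:toeplitz} give
  \begin{equation}
    \label{eq:two-sums}
    \sum_{0<k<n}w_ka_k\leq1+2\beta,
    \qquad
    \sum_{0<k<n}w_ka_k^2\geq1-\lambda-2\beta.
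  \end{equation}

  Choose $d$ with $0<d<n$ so that $a_d$ is as large as possible. Dividing the
  second inequality by the first gives $a_d=1-o(1)$, and so $m_d=-1+o(1)$. If
  $0<k<n$ and $k\neq d$, then $0<|k-d|<n$, and hence $m_{k-d}\leq\beta$. Lemma
  \ref{lemma:toeplitz}(c) now yields
  \[ a_k\leq\beta+\sqrt{2+2m_d}\leq\tfrac12\qquad(0<k<n,\ k\neq d). \]
  On the other hand, subtracting the inequalities \eqref{eq:two-sums} gives
  $\sum w_ka_k(1-a_k)\leq\lambda+4\beta$, and every term of this sum is
  nonnegative. Therefore $\sum_{k\neq d}w_ka_k\leq2\lambda+8\beta$. For
  $1\leq k\leq3r/2$ we have $k<n$ and $w_k\geq\frac13$, because $n\geq1.9\,r$.
  We conclude that
  \begin{equation}
    \label{eq:off-d}
    \sum_{\substack{1\leq k\leq3r/2\\k\neq d}}|m_k|
    \leq3(2\lambda+8\beta)+\beta=o(1).
  \end{equation}

  It remains to see that $d=r$. Suppose that $d>r$, and choose
  $0\leq\nu\leq r$ with $|c_\nu|$ maximal. By \eqref{eq:recurrence} and
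  \eqref{eq:off-d},
  \[ |c_\nu|\leq\sum_{j\neq\nu}|c_j|\,|m_{j-\nu}|
    \leq2|c_\nu|\sum_{k=1}^r|m_k|<|c_\nu|, \]
  which is absurd. Suppose instead that $d<r$, so that $q^d\leq Q/2$. Then Lemma
  \ref{lemma:toeplitz}(c) and \eqref{eq:kappa} give
  \[ 1-o(1)=2m_d^2-1\leq m_{2d}\leq\kappa/2+o(1). \]
  This is impossible for large $Q$, since $\kappa<2$.
\end{proof}

\subsection{The minimal polynomial}
\label{subsec:minpoly}

The second step uses integrality to turn this approximation into an identity.

\begin{lemma}
  \label{lemma:two-polys}
  Either $h(T)=T^r+\sqrt Q$, or $r$ is even and $h(T)=T^r+T^{r/2}+\sqrt Q$.
\end{lemma}

\begin{proof}
  Let $M=\max_{0<j<r}|c_j|$, with $M=0$ if $r=1$. For $0<\nu<r$, we isolate the
  terms $j=0,\nu,r$ in \eqref{eq:recurrence} and obtain
  \begin{equation}
    \label{eq:inner-row}
    |c_0m_\nu+c_\nu+m_{r-\nu}|\leq2\eta M.
  \end{equation}
  Thus $M\leq2\eta+2\eta M$, and so $M=o(1)$. The case $\nu=0$ of
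  \eqref{eq:recurrence} gives $|c_0+m_r|\leq\eta M$. Since $c_0=\pm1$ and
  $m_r=-1+o(1)$, we get $c_0=1$. Hence $c_{r-j}=c_j$ for all $j$. If $M=0$, then
  $h(T)=T^r+\sqrt Q$ and we are done.

  Assume that $M>0$, and fix $\nu$ with $1\leq\nu\leq r/2$ and $|c_\nu|=M$. By
  Lemma \ref{lemma:coefficients}(b), the number $t=q^{\nu/2}c_\nu$ is a nonzero
  integer. In particular,
  \[ M\geq q^{-\nu/2}\geq Q^{-1/4}. \]
  By \eqref{eq:kappa}, it follows that
  \begin{equation}
    \label{eq:small-upper}
    \max(m_\nu,m_{r-\nu})\leq4Q^{-1/2}\leq4Q^{-1/4}M.
  \end{equation}
  Together with \eqref{eq:inner-row}, this gives $c_\nu\geq-o(M)$. Therefore
  $c_\nu=M$ and $t\geq1$.

  Next we apply \eqref{eq:recurrence} with $-\nu$ in place of $\nu$. The terms
  $j=0$, $j=r-\nu$ and $j=r$ contribute $m_\nu$, $Mm_r$ and $m_{r+\nu}$. In the
  remaining terms the indices $j+\nu$ are distinct, lie in $[1,3r/2]$, and
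  differ from $r$. Those terms thus contribute at most $\eta M$ in absolute
  value, and
  \begin{equation}
    \label{eq:outer-row}
    m_{r+\nu}=M-m_\nu+o(M).
  \end{equation}
  We compare this with the bound
  \begin{equation}
    \label{eq:outer-upper}
    q^{\nu/2}\,m_{r+\nu}\leq\kappa\,(1+Q^{-1})\,\frac{q^\nu}{\sqrt Q},
  \end{equation}
  which comes from \eqref{eq:kappa}. There are two cases.

  \begin{enumerate}[wide, label=(\roman*)]
  \item Suppose that $\nu<r/2$. Then $q^\nu<\sqrt Q$, and both numbers are
    powers of $p$, so $q^\nu/\sqrt Q\leq\frac12$. By \eqref{eq:small-upper} and
    \eqref{eq:outer-row}, we have $m_{r+\nu}\geq(1-o(1))M$. Now
    \eqref{eq:outer-upper} gives $t\leq\kappa/2+o(1)<1$, a contradiction.

  \item Suppose that $\nu=r/2$. Then \eqref{eq:inner-row} reads
    $2m_\nu=-M+o(M)$, and \eqref{eq:outer-row} becomes
    $m_{r+\nu}=(\frac32+o(1))M$. Now \eqref{eq:outer-upper} gives
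    $t\leq\frac23\kappa+o(1)<2$. Hence $t=1$ and $M=Q^{-1/4}$.
  \end{enumerate}

  So we are in the second case, and the coefficient of $T^{r/2}$ in $h(T)$ is
  $t=1$. For $0<j<r/2$, the integer $q^{j/2}c_j$ has absolute value at most
  $q^{j/2}Q^{-1/4}<1$. It follows that $c_j=c_{r-j}=0$ for these $j$.
\end{proof}

\subsection{The extremal curves}

We can now combine Lemma \ref{lemma:two-polys} with the results of Section
\ref{sec:prelim}.

\begin{proof}[Proof of Theorem \ref{mainthm:gap}]
  We may assume that $\varepsilon\leq\frac14$. Let $Q_1=Q_1(\varepsilon)$ be an
  effectively computable number such that Lemma \ref{lemma:two-polys} holds for
  $Q\geq Q_1$.

  Suppose first that $r_C=r$, that $Q\geq Q_1$, and that
  $g>(\frac14+\varepsilon)Q$. Put $\ell=\sqrt Q$, and let $\pi$ be the Frobenius
  endomorphism of the Jacobian. If $r$ is even and $h(T)=T^r+T^{r/2}+\ell$, then
  the Frobenius endomorphism $\pi^{r/2}$ over $\FF_\ell$ is annihilated by
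  $T^2+T+\ell$. Proposition \ref{prop:trinomial} gives $g\leq Q/4$, contrary to
  our assumption. By Lemma \ref{lemma:two-polys}, we must have
  $h(T)=T^r+\ell$. Thus $\pi^r=-\ell$, and $C$ is maximal over $\FF_Q$. Since
  $g>(\ell-1)^2/4$, Theorem \ref{thm:maximal} shows that $C$ is isomorphic to
  $H_\ell$ over $\FF_Q$.

  Now suppose that $r_C<r$, and put $Q'=q^{r_C}\leq Q/2$. If $Q'\geq Q_1$, the
  case just treated applies to $Q'$, and both of its alternatives give
  $g\leq Q'/2\leq Q/4$. If $Q'<Q_1$, then \eqref{eq:EHR} with $s=r_C$ gives
  \[ g\leq g_1\coloneqq23\,(\log_2Q_1)^2\,Q_1^2\log Q_1. \]
  Hence $Q_0(\varepsilon)=\max(Q_1,4g_1)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:largest}]
  Take $Q_0=\max(Q_0(\frac18),17)$. A curve over $\FF_q$ that becomes isomorphic
  to $H_{\sqrt Q}$ over $\FF_Q$ has genus $\frac12(Q-\sqrt Q)$. By Lemma
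  \ref{lemma:examples}, such curves exist and have Frobenius degree at most
  $r$. By Theorem \ref{mainthm:gap}, every other curve with $r_C\leq r$ has
  genus at most $\frac38Q$. This is less than $\frac12(Q-\sqrt Q)$ because
  $Q>16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factors}]
  Either hypothesis implies that $r_C\leq2s$. Only finitely many pairs $(q,s)$
  have $q^{2s}<Q_0$, and Theorem \ref{mainthm:largest} applies to all the
  others.
\end{proof}

\section{Products of Elliptic Curves}
\label{sec:split}

This section contains the proof of Theorem \ref{mainthm:split}. The angles of
elliptic curves over $\FF_q$ are spaced about $q^{-1/2}$ apart in the middle of
$[0,\pi]$, but about $q^{-1/4}$ apart near its ends. Both halves of the theorem
come from the wider spacing.

\subsection{Arcs without Frobenius angles}

The bound \eqref{eq:one-sided} controls the moments only from above, so $\mu$
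need not be close to the uniform measure. We get around this by observing that
the square root of a smoothed density of $\mu$ is nearly subadditive.

\begin{prop}
  \label{prop:arc}
  Let $A$ be an admissible abelian variety of dimension $g$ over $\FF_q$, and
  let $0<\delta\leq1$. If some open arc of length $\delta$ contains no Frobenius
  angle of $A$, then $g\leq q^{171/\delta}$.
\end{prop}

\begin{proof}
  Let $n=\lceil150/\delta\rceil$, and consider the Jackson kernel
  \[ \Phi(x)=\frac{3}{n(2n^2+1)}\left(\frac{\sin(nx/2)}{\sin(x/2)}\right)^4
    =1+2\sum_{k=1}^{2n-2}\varphi_k\cos kx. \]
  It is a positive multiple of the square of the Fej\'er kernel, so
  $0\leq\varphi_k\leq1$. The normalizing factor lies between $n^{-3}$ and
  $\frac32n^{-3}$, which gives
  \begin{equation}
    \label{eq:jackson}
    \Phi(x)\leq\frac{150}{n^3|x|^4}\quad(x\neq0),
    \qquad\qquad
    \Phi(x)\geq\frac n2\quad(|x|\leq1/n).
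  \end{equation}
  Define
  \[ \rho(\theta)=\int\Phi(\theta-x)\dd\mu(x)
    =1+2\sum_{k=1}^{2n-2}\varphi_km_k\cos k\theta,
    \qquad
    \sigma(\theta)=\rho(0)+\sum_{k=1}^{2n-2}\varphi_ka_k\,|1-e^{ik\theta}|^2. \]
  The function $\rho$ is nonnegative and has mean $1$. Since
  $\sigma(\theta)-\rho(\theta)=2\sum_k\varphi_kb_k(1-\cos k\theta)$, the bound
  \eqref{eq:sum-b} gives
  \begin{equation}
    \label{eq:rho-sigma}
    \rho\leq\sigma\leq\rho+\beta,\qquad\text{where }\beta=16\,q^{n-1}/g.
  \end{equation}
  The function $\sqrt\sigma$ is even. It is also subadditive, by Minkowski's
  inequality and the bound $|1-e^{ik(x+y)}|\leq|1-e^{ikx}|+|1-e^{iky}|$.

  Let $\theta_0$ be the midpoint of the given arc. Put
  $I=[\theta_0-\delta/4,\theta_0+\delta/4]$ and $S=\max_I\sigma$. Every $x$ with
  $|x|\leq\delta/2$ is a difference of two points of $I$, so
  $\sqrt{\sigma(x)}\leq2\sqrt S$. A real number $t\geq\delta/4$ is a sum of
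  $\lceil2t/\delta\rceil$ such elements, and
  $1+2\lceil2t/\delta\rceil\leq16t/\delta$. Hence
  \begin{equation}
    \label{eq:growth}
    \sigma(\theta\pm t)\leq256\,S\,t^2/\delta^2
    \qquad(\theta\in I,\ t\geq\delta/4).
  \end{equation}

  Fix $\theta\in I$, and put $t_j=\delta/4+j/n$ for $j\geq0$. Every point $x$ in
  the support of $\mu$ has $|x-\theta|\geq t_0$. The points with
  $t_j\leq|x-\theta|<t_{j+1}$ lie within $1/n$ of $\theta+t_j$ or of
  $\theta-t_j$. By \eqref{eq:jackson}, \eqref{eq:rho-sigma} and
  \eqref{eq:growth}, their total mass is at most
  \[ \frac2n\bigl(\rho(\theta+t_j)+\rho(\theta-t_j)\bigr)
    \leq\frac{1024\,S\,t_j^2}{n\delta^2}. \]
  Moreover $\sum_{j\geq0}t_j^{-2}\leq t_0^{-2}+n/t_0\leq8n/\delta$. The first
  bound in \eqref{eq:jackson} therefore gives
  \[ \rho(\theta)\leq\sum_{j\geq0}\frac{150}{n^3t_j^4}\cdot
    \frac{1024\,S\,t_j^2}{n\delta^2}
    \leq\frac{150\cdot1024\cdot8}{(n\delta)^3}\,S\leq\frac S2. \]
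  As this holds for all $\theta\in I$, we deduce from \eqref{eq:rho-sigma} that
  $S\leq2\beta$.

  Every point of the circle has the form $\theta_0+t$ with
  $\delta/4\leq t\leq7$. Since $\rho$ has mean $1$, the bound \eqref{eq:growth}
  yields $1\leq\max\sigma\leq256\cdot49\cdot2\beta/\delta^2$. Substituting the
  value of $\beta$, we obtain
  \[ g\leq2^{19}\,\delta^{-2}\,q^{n-1}
    \leq q^{19/\delta}\,q^{2/\delta}\,q^{150/\delta}. \qedhere \]
\end{proof}

\subsection{The upper bound}

For an integer $t$ with $|t|\leq2\sqrt q$, put
$\vartheta_t=\arccos(t/2\sqrt q)\in[0,\pi]$. An elliptic curve of trace $t$ has
Frobenius angles $\pm\vartheta_t$.

\begin{proof}[Proof of Theorem \ref{mainthm:split}(1)]
  Let $t=\lfloor2\sqrt q\rfloor$. Then
  $0\leq\vartheta_t<\vartheta_{t-1}<\pi/2$, and no elliptic curve over $\FF_q$
  has an angle strictly between $\vartheta_t$ and $\vartheta_{t-1}$. We have
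  $\sin^2\vartheta_{t-1}\leq2(1-\cos\vartheta_{t-1})\leq2q^{-1/2}$, and so
  \[ \frac1{2\sqrt q}=\cos\vartheta_t-\cos\vartheta_{t-1}
    \leq(\vartheta_{t-1}-\vartheta_t)\,\sqrt2\,q^{-1/4}. \]
  Thus Proposition \ref{prop:arc} applies with $\delta=q^{-1/4}/(2\sqrt2)$.
  The result follows because $171\cdot2\sqrt2<500$.
\end{proof}

\subsection{Admissible products of large dimension}

Let $\mathcal T$ be the set of integers $t$ with $|t|<2\sqrt q$ and $p\nmid t$.
It is stable under $t\mapsto-t$ and has at most $5\sqrt q$ elements. By
Deuring's theorem \cite{Deuring}, each $t\in\mathcal T$ is the trace of an
ordinary elliptic curve $E_t$ over $\FF_q$. Assume that $q$ is large, and put
$K=\lfloor q^{1/4}/13\rfloor$.

\begin{lemma}
  \label{lemma:quadrature}
  There are real numbers $\omega_t=\omega_{-t}\geq0$, for $t\in\mathcal T$,
  such that
  \[ \sum_{t\in\mathcal T}\omega_t=1
    \qquad\text{and}\qquad
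    \sum_{t\in\mathcal T}\omega_t\cos k\vartheta_t=0\quad(1\leq k\leq K). \]
\end{lemma}

\begin{proof}
  One of any two consecutive integers is prime to $p$. So every point of
  $[-2\sqrt q,2\sqrt q]$ is within distance $3$ of $\mathcal T$. For
  $x,y\in[0,\pi]$ we have $|\cos x-\cos y|\geq2(x-y)^2/\pi^2$. It follows that
  every point of the circle is within distance $\Delta=3q^{-1/4}$ of one of the
  angles $\pm\vartheta_t$ with $t\in\mathcal T$.

  Suppose that $0$ is not in the convex hull of the vectors
  $(\cos k\vartheta_t)_{1\leq k\leq K}\in\RR^K$, for $t\in\mathcal T$. A
  separating hyperplane gives a real trigonometric polynomial
  $f(x)=\sum_{k=1}^Kf_k\cos kx$ that is positive at all the angles
  $\pm\vartheta_t$. Then, for every $x$,
  \[ \max(-f(x),0)\leq\int_{x-\Delta}^{x+\Delta}|f'(y)|\dd y. \]
  Integrate over the circle. As $f$ has mean zero, the left side gives
  $\frac12\|f\|_1$. Bernstein's inequality $\|f'\|_1\leq K\|f\|_1$
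  \cite[Chapter X]{Zygmund} now yields
  \[ \tfrac12\|f\|_1\leq2\Delta K\|f\|_1\leq\tfrac6{13}\|f\|_1, \]
  which is impossible since $f\neq0$. Hence nonnegative weights satisfying the
  two displayed conditions exist. Because
  $\cos k\vartheta_{-t}=(-1)^k\cos k\vartheta_t$, we may replace $\omega_t$ by
  $(\omega_t+\omega_{-t})/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:split}(2)]
  Put $D=q^{K/2}/8$, and define
  \[ A=\prod_{t\in\mathcal T}E_t^{\,e_t},\qquad e_t=\lfloor D\omega_t\rfloor. \]
  For large $q$ we have $\dim A\geq D-5\sqrt q\geq q^{q^{1/4}/30}$. Also
  \[ N_k=q^k+1-\tau_k,\qquad
    \tau_k=2q^{k/2}\sum_{t\in\mathcal T}e_t\cos k\vartheta_t. \]
  We claim that $|\tau_k|\leq q^k/4$ for every $k\geq1$. For $k=1$, the symmetry
  $e_t=e_{-t}$ gives $\tau_1=0$. For $2\leq k\leq K$, only the rounding errors
  survive by Lemma \ref{lemma:quadrature}, so
  $|\tau_k|\leq10\,q^{(k+1)/2}\leq q^k/4$. For $k>K$, we have
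  $|\tau_k|\leq2Dq^{k/2}\leq q^k/4$.

  Thus $\frac34q^k\leq N_k\leq2q^k$ for all $k$. By M\"obius inversion,
  \[ kB_k\geq N_k-\sum_{1\leq j\leq k/2}N_j\geq\tfrac34q^k-4q^{k/2}>0, \]
  and so $A$ is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{On the sums of powers of complex numbers}, Acta Math.
Acad. Sci. Hungar. \textbf{7} (1956), 283--289.

\bibitem{Deuring}
M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer
  Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941),
197--272.

\bibitem{DV}
V.~G. Drinfeld and S.~G. Vl\u{a}du\c{t}, \emph{Number of points of an algebraic
  curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem{DE}
I.~Duursma and J.-Y. Enjalbert, \emph{Bounds for completely decomposable
  Jacobians}, in Finite Fields with Applications to Coding Theory, Cryptography
and Related Areas, Springer, 2002; arXiv:1007.3344.

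\bibitem{EHR}
N.~D. Elkies, E.~W. Howe and C.~Ritzenthaler, \emph{Genus bounds for curves
  with fixed Frobenius eigenvalues}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 71--84; arXiv:1006.0822.

\bibitem{FT96}
R.~Fuhrmann and F.~Torres, \emph{The genus of curves over finite fields with
  many rational points}, Manuscripta Math. \textbf{89} (1996), 103--106.

\bibitem{FT98}
R.~Fuhrmann and F.~Torres, \emph{On Weierstrass points and optimal curves},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{51} (1998), 25--46.

\bibitem{HP}
E.~Hallouin and M.~Perret, \emph{A unified viewpoint for upper bounds for the
  number of points of curves over finite fields via Euclidean geometry and
  semi-definite symmetric Toeplitz matrices}, Trans. Amer. Math. Soc.
\textbf{372} (2019), 5409--5451.

\bibitem{Ihara}
Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic
  curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
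\textbf{28} (1981), 721--724.

\bibitem{KT}
G.~Korchm\'aros and F.~Torres, \emph{On the genus of a maximal curve}, Math.
Ann. \textbf{323} (2002), 589--608; arXiv:math/0008202.

\bibitem{Rathmann}
J.~Rathmann, \emph{The uniform position principle for curves in characteristic
  $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem{RS}
H.-G. R\"uck and H.~Stichtenoth, \emph{A characterization of Hermitian function
  fields over finite fields}, J. Reine Angew. Math. \textbf{457} (1994),
185--188.

\bibitem{Serre}
J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de
  l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997),
75--102.

\bibitem{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent.
Math. \textbf{2} (1966), 134--144.

\bibitem{TV}
M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}, \emph{Asymptotic properties of
  zeta-functions}, J. Math. Sci. \textbf{84} (1997), 1445--1467.

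\bibitem{Turan}
P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley,
1984.

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric Series}, second edition, Cambridge University
Press, 1959.

\end{thebibliography}

\end{document}
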